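\documentclass[12pt]{article}
\usepackage{latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Regularly Spaced Subsums of Integer Partitions:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canfield, Savage and Wilf showed that the sum $a_i+a_{m+i}+a_{2m+i}+\cdots$, averaged over the partitions $a_1\ge a_2\ge\cdots$ of $n$, equals $n/m+b_{m,i}\sqrt n\log n+c_{m,i}\sqrt n+O(\log n)$, with explicit constants. We give a short proof, with the same constants and the same error term. One summation by parts takes the place of the Mellin transforms, zeta functions and contour integrals. We also show that the Hardy--Ramanujan formula, on which the original proof rests, can be replaced by a one-page argument using only the convexity of $p(n)$ and the recurrence $np(n)=\sum\sigma(k)p(n-k)$.
\end{abstract}

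\section{Introduction}
Let
\[\lambda:\ n=a_1+a_2+a_3+\cdots\qquad(a_1\ge a_2\ge\cdots\ge0)\]
be a partition of $n$, padded with zeros. For $1\le i\le m$ put
\[X_{m,i}(\lambda)=a_i+a_{m+i}+a_{2m+i}+\cdots,\]
and write $E$ for the average over the $p(n)$ partitions of $n$. The $m$ subsums add up to $n$, and the question is how far each one lies, on average, from its equal share $n/m$. Canfield, Savage and Wilf \cite[Theorem 2]{csw} answered it as follows. Here $C=\pi\sqrt{2/3}$, $\gamma$ is Euler's constant, and logarithms take their principal values.

\begin{theorem}
\label{th:main}
Fix integers $1\le i\le m$. As $n\to\infty$,
\begin{equation}
\label{eq:main}
E(X_{m,i})-\frac nm=\frac{m+1-2i}{2Cm}\sqrt n\log n+c_{m,i}\sqrt n+O(\log n),
\end{equation}
where, with $\omega=e^{2\pi\sqrt{-1}/m}$,
\begin{equation}
\label{eq:const}
c_{m,i}=\frac{(\gamma+\log(2/C))(m+1-2i)}{Cm}
+\frac2{Cm}\sum_{\ell=1}^{m-1}\frac{\omega^{-\ell(i-1)}}{1-\omega^\ell}\log(1-\omega^\ell).
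\end{equation}
\end{theorem}

For instance, the parts of odd index satisfy
\[E(X_{2,1})=\frac n2+\frac{\sqrt n}{4C}\left(\log n+2\gamma+2\log\frac4C\right)+O(\log n).\]

The proof in \cite{csw} differentiates a bivariate generating function, splits the result into divisor sums, and estimates these with the Hardy--Ramanujan formula, Mellin's integral and the Hurwitz zeta function. The theorem also follows from later work of Beckwith and Mertens \cite{bm}, who use Euler--Maclaurin expansions in a complex sector and Wright's circle method.

Our proof has two simple ingredients: $p(n-k)/p(n)$ is close to a geometric sequence in $k$, and the function $1/x-1/(e^x-1)$ is bounded and monotone. Sections \ref{se:gaps} and \ref{se:proof} prove the theorem quoting only the Hardy--Ramanujan formula, as \cite{csw} also does. Section \ref{se:ratio} removes that quotation. The resulting proof uses no generating function, no complex integration and no asymptotic formula for $p(n)$. Section \ref{se:notes} says which steps are borrowed.

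\section{An Identity for the Gaps}
\label{se:gaps}
With $p(0)=1$ and $p(N)=0$ for $N<0$, put
\[r_k=\frac{p(n-k)}{p(n)}\qquad(k\ge0).\]
The \textit{gaps} of $\lambda$ are the numbers $g_d=a_d-a_{d+1}$, so that $a_s=\sum_{d\ge s}g_d$. Subtracting $j$ from each of $a_1,\dots,a_d$ is a bijection from the partitions of $n$ with $g_d\ge j$ to the partitions of $n-jd$. Hence $g_d\ge j$ has probability $r_{jd}$, and
\begin{equation}
\label{eq:gap}
E(g_d)=\sum_{j\ge1}r_{jd}.
\end{equation}
The gap $g_d$ is counted once in each of $a_1,\dots,a_d$. Therefore $n=\sum_d d\,g_d$, and
\begin{equation}
\label{eq:w}
X_{m,i}-\frac nm=\sum_{d\ge1}w(d)g_d,\qquad
w(d)=\#\{1\le s\le d:\ s\equiv i \ (\mathrm{mod}\ m)\}-\frac dm.
\end{equation}
Since $w(d)$ is $(m-i)/m$ minus the fractional part of $(d+m-i)/m$, the sequence $w$ has period $m$, satisfies $|w(d)|<1$, and has mean value
\begin{equation}
\label{eq:mu}
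\mu=\frac{m-i}m-\frac{m-1}{2m}=\frac{m+1-2i}{2m}.
\end{equation}
Detecting the congruence in (\ref{eq:w}) with roots of unity, we also have
\[w(d)=\frac1m\sum_{\ell=1}^{m-1}\sum_{s=1}^d\omega^{\ell(s-i)}
=\frac1m\sum_{\ell=1}^{m-1}\frac{\omega^{-\ell(i-1)}}{1-\omega^\ell}\,(1-\omega^{\ell d}).\]
Each $\omega^{\ell d}$ has mean zero over a period, so the terms independent of $d$ add up to $\mu$. As $\sum_d\omega^{\ell d}/d=-\log(1-\omega^\ell)$, it follows that
\begin{equation}
\label{eq:kappa}
\kappa:=\sum_{d\ge1}\frac{w(d)-\mu}d
=\frac1m\sum_{\ell=1}^{m-1}\frac{\omega^{-\ell(i-1)}}{1-\omega^\ell}\log(1-\omega^\ell).
\end{equation}

\section{Proof of Theorem \ref{th:main}}
\label{se:proof}
Two lemmas are needed. From now on
\[\alpha=\frac C{2\sqrt n}=\frac\pi{\sqrt{6n}},\qquad\theta=\frac\alpha8.\]

\begin{lemma}
\label{le:ratio}
Uniformly for $n\ge1$ and $k\ge0$,
\[r_k=e^{-\alpha k}+O(\alpha e^{-\theta k}).\]
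\end{lemma}

\noindent{\bf Proof.} A proof from first principles is in Section \ref{se:ratio}. Here is a quicker one from the formula of Hardy and Ramanujan \cite{hr},
\[p(N)=\frac{e^{C\sqrt N}}{4\sqrt3\,N}\bigl(1+O(N^{-1/2})\bigr).\]
For $0\le k\le n$ we have $0\le C(\sqrt n-\sqrt{n-k})-\alpha k=O(\alpha^3k^2)$. So for $k\le n/2$,
\[r_k=e^{-\alpha k}\bigl(1+O(\alpha+\alpha^2k+\alpha^3k^2)\bigr)=e^{-\alpha k}+O(\alpha e^{-\theta k}).\]
For $k>n/2$, both $r_k$ and $e^{-\alpha k}$ are $O(ne^{-\alpha k})$, and this is $O(\alpha e^{-\theta k})$ because $\alpha k>\sqrt n/2$. $\Box$

\begin{lemma}
\label{le:sum}
Let $v(1),v(2),\dots$ be a periodic real sequence with mean value $\mu_v$, and let $\kappa_v=\sum_{d\ge1}(v(d)-\mu_v)/d$. Then, uniformly for $t>0$,
\[\sum_{d\ge1}\frac{v(d)}{e^{td}-1}=\frac{\mu_v(\gamma-\log t)+\kappa_v}t+O(1).\]
\end{lemma}

\noindent{\bf Proof.} The function $R(x)=\sum_{d\le x}v(d)-\mu_vx$ is periodic on $x\ge0$, so $|R|\le B$ for some $B$. In particular the series for $\kappa_v$ converges. Let
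\[\phi(x)=\frac1x-\frac1{e^x-1}=\frac d{dx}\log\frac x{1-e^{-x}}.\]
Since $\phi'(x)=(2\sinh(x/2))^{-2}-x^{-2}<0$, this function decreases from $\phi(0)=1/2$ to $0$. Summation by parts gives
\[\left|\sum_{d\le N}v(d)\phi(td)-\mu_v\int_0^N\phi(tx)\,dx\right|
=\left|R(N)\phi(tN)-\int_0^NR(x)\,d\phi(tx)\right|\le\frac B2.\]
Thus, with an error of at most $B/2$, the sum $\sum_{d\le N}v(d)/(e^{td}-1)$ equals
\[\frac1t\left(\sum_{d\le N}\frac{v(d)}d-\mu_v\log\frac{tN}{1-e^{-tN}}\right).\]
Now $\sum_{d\le N}v(d)/d=\mu_v(\log N+\gamma)+\kappa_v+o(1)$, and we let $N\to\infty$. $\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th:main}.} By (\ref{eq:gap}) and Lemma \ref{le:ratio},
\[E(g_d)=\frac1{e^{\alpha d}-1}+O\left(\frac\alpha{e^{\theta d}-1}\right).\]
Multiply by $w(d)$ and sum over $d$. The error terms contribute $O(\log n)$, by Lemma \ref{le:sum} with $v=1$ and $t=\theta$. The main terms are summed by the same lemma with $v=w$ and $t=\alpha$. So (\ref{eq:w}) gives
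\[E(X_{m,i})-\frac nm=\frac{2\sqrt n}C\left(\mu\Bigl(\frac12\log n+\gamma+\log\frac2C\Bigr)+\kappa\right)+O(\log n).\]
With $\mu$ and $\kappa$ taken from (\ref{eq:mu}) and (\ref{eq:kappa}), this is (\ref{eq:main}) and (\ref{eq:const}). $\Box$

\section{Lemma \ref{le:ratio} from First Principles}
\label{se:ratio}
Write $x_+=\max(x,0)$, $\Delta^2f_k=f_{k-1}-2f_k+f_{k+1}$ and $\sigma(k)=\sum_{d|k}d$. Implied constants in this section are absolute.

We use two facts about partitions. First, averaging $n=\sum d\,g_d$ by means of (\ref{eq:gap}) gives $np(n)=\sum_k\sigma(k)p(n-k)$. With $n-j$ in place of $n$ this reads
\begin{equation}
\label{eq:rec}
(n-j)r_j=\sum_{k\ge1}\sigma(k)r_{j+k}\qquad(j\ge0),
\end{equation}
both sides being zero when $j\ge n$. Second, $p(N)-p(N-1)$ counts the partitions of $N$ with no part $1$. It is therefore nonnegative, and it is nondecreasing for $N\ge1$ (add $1$ to the largest part). So $r_k$ is nonincreasing, and $\Delta^2r_k\ge0$ with the single exception $\Delta^2r_n=-r_n$.

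The idea is that $\sigma(k)$ may be replaced in (\ref{eq:rec}) by $\frac{\pi^2}6k=n\alpha^2k$. The recurrence then becomes a discrete form of $T''=\alpha^2T$, whose decaying solutions are the multiples of $e^{-\alpha x}$.

\medskip

\noindent\textit{Step 1: a crude bound.} Let $L=\lceil2\sqrt n\,\rceil\le3\sqrt n$. Since $\sigma(k)\ge k$, (\ref{eq:rec}) gives $nr_j\ge(1+2+\dots+L)r_{j+L}\ge2nr_{j+L}$. Hence
\begin{equation}
\label{eq:crude}
r_j\le2^{1-j/L}\le2e^{-\alpha j/6}.
\end{equation}

\noindent\textit{Step 2: replacing $\sigma(k)$.} For $y\ge0$, the function $Q(y)=\sum_{d\ge1}d\,(y-d)_+$ equals $(y^3-y)/6$ at the integers and is linear between them. So $Q(y)=y^3/6+O(\min(y,y^3))$, and for $K\ge1$,
\[\sum_{k\ge1}\sigma(k)(K-k)_+=\sum_{h\ge1}h\,Q(K/h)
=\frac{\pi^2}6\cdot\frac{K^3}6+O\Bigl(\sum_{h\ge1}\min(K,K^3/h^2)\Bigr).\]
The error is $O(K^2)$. Subtracting $\frac{\pi^2}6Q(K)$, we get
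\[\sum_{k\ge1}(\sigma(k)-n\alpha^2k)(K-k)_+=O(K^2).\]
Multiply this by $\Delta^2r_{j+K}$ and sum over $K\ge1$. The sequence $r$ is eventually zero, so $\sum_K(K-k)_+\Delta^2r_{j+K}=r_{j+k}$. Writing $T_j=\sum_{k\ge1}k\,r_{j+k}$ and using (\ref{eq:rec}), we find
\[(n-j)r_j-n\alpha^2T_j=O\Bigl(\sum_{K\ge1}K^2|\Delta^2r_{j+K}|\Bigr).\]
Only $\Delta^2r_n$ is negative, so the last sum can be evaluated exactly:
\[\sum_{K\ge1}K^2|\Delta^2r_{j+K}|=r_j+2\sum_{k>j}r_k+2(n-j)_+^2\,r_n.\]
By (\ref{eq:crude}), each of these three terms is $O(\alpha^{-1}e^{-\theta j})$, and so is $jr_j$. (The third vanishes unless $j<n$, and then it is at most $4n^2e^{-\alpha n/24}e^{-\theta j}$.) Division by $n$ yields
\begin{equation}
\label{eq:ode}
r_j=\alpha^2T_j+O(\alpha e^{-\theta j})\qquad(j\ge0).
\end{equation}

\noindent\textit{Step 3: a maximum principle.} Let $Z_j=T_j-T_0e^{-\alpha j}$. We have $\Delta^2T_j=r_j$ and $\Delta^2e^{-\alpha j}=(\alpha^2+O(\alpha^4))e^{-\alpha j}$, and $T_0\le n$ by (\ref{eq:rec}). So (\ref{eq:ode}) implies
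\begin{equation}
\label{eq:Z}
\alpha^2Z_j-\Delta^2Z_j=O(\alpha e^{-\theta j})\qquad(j\ge1).
\end{equation}
The sequence $|Z_j|e^{\theta j}$ vanishes at $j=0$ and tends to $0$, so it attains its maximum at some $J\ge1$. Changing the sign of $Z$ if necessary, assume $Z_J\ge0$. Then $Z_{J\pm1}\le e^{\mp\theta}Z_J$, whence
\[\Delta^2Z_J\le(2\cosh\theta-2)Z_J\le\tfrac12\alpha^2Z_J.\]
By (\ref{eq:Z}), the maximum $Z_Je^{\theta J}$ is $O(\alpha^{-1})$. Thus $Z_j=O(\alpha^{-1}e^{-\theta j})$ for every $j$, and (\ref{eq:ode}) becomes
\[r_j=\alpha^2T_0\,e^{-\alpha j}+O(\alpha e^{-\theta j}).\]
The case $j=0$ shows that $\alpha^2T_0=1+O(\alpha)$, and Lemma \ref{le:ratio} follows. $\Box$

\section{Notes and Bibliographic Remarks}
\label{se:notes}
\subsection{Remarks on the gaps}
The gaps are the multiplicities of the parts in the conjugate partition, and in that form the count (\ref{eq:gap}) is classical; it underlies Erd\H os's work \cite{er}. Formulas of this kind were given by Kessler and Livingston \cite{kl} for the average largest part and, with a bijective proof, by Eriksson \cite{ek} for the average $k$th part. Together, (\ref{eq:gap}) and (\ref{eq:w}) are equivalent to the exact formula that \cite{csw} derives from a generating function. Roots of unity are also used there, applied to Dirichlet series. Applying them directly to $w$ produces (\ref{eq:const}) with no further algebra.

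The other theorem of \cite{csw} concerns the number $f(n,j)$ of partitions of $n$ with $a_2+a_4+\cdots=j$. Its bijection is quickly described by gaps. Read $g_2,g_4,\dots$ and $g_3,g_5,\dots$ as the multiplicities of $1,2,\dots$ in two partitions $\xi$ and $\eta$. Then $|\xi|+|\eta|=j$, and the only constraint is that $g_1=n-2j-(\mbox{number of parts of }\eta)$ be nonnegative. Since $\eta$ can have as many as $j$ parts and no more, $f(n,j)=\sum_sp(s)p(j-s)$ exactly when $j\le n/3$.

\subsection{Remarks on Lemma \ref{le:ratio}}
The estimate itself is not new. Its derivation from the Hardy--Ramanujan formula is essentially that of \cite{csw}, arranged so that one bound covers every $k$. The idea of extracting asymptotics from the recurrence (\ref{eq:rec}) is due to Erd\H os \cite{er}; see also Nathanson \cite{na}. Erd\H os showed by a considerably longer argument that $np(n)e^{-C\sqrt n}$ has a positive limit. That statement carries no rate, and so does not give the error term in Theorem \ref{th:main}.

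Section \ref{se:ratio} is short because it estimates only ratios, for one fixed $n$, and never the size of $p(n)$. The convexity of $p$ is well known (see \cite{be} for differences of every order), and Step 3 is the usual maximum principle for difference equations. We have not seen them combined with (\ref{eq:rec}) in this way before.

\subsection{Remarks on Lemma \ref{le:sum}}
Complete asymptotic expansions of these Lambert series are known, by Mellin transforms \cite{csw} and by the Euler--Maclaurin method of Zagier \cite{za}. The closest argument to ours is that of Beckwith and Mertens \cite{bm}, who follow Zagier in removing the pole of $1/(e^x-1)$ by subtracting $e^{-x}/x$. We subtract $1/x$ instead. What remains is monotone and has an elementary antiderivative, so one summation by parts handles all residue classes at once. For $v=w$ one may take $B=2m$, so the error in (\ref{eq:main}) is in fact $O(m+\log n)$ with an absolute constant.

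The analytic methods go further than ours in other directions. Grabner, Knopfmacher and Wagner \cite{gkw} give a general scheme for partition statistics, Bringmann, Nazaroglu and van Ittersum \cite{bni} refine the asymptotics of \cite{bm}, and Craig and Li \cite{cl} treat all moments of $X_{2,1}-X_{2,2}$.

\begin{thebibliography}{99}
\bibitem{be} P. T. Bateman and P. Erd\H os, Monotonicity of partition functions, \textit{Mathematika} \textbf{3} (1956), 1--14.
\bibitem{bm} O. Beckwith and M. H. Mertens, On the number of parts of integer partitions lying in given residue classes, \textit{Ann. Comb.} \textbf{21} (2017), 507--517; arXiv:1602.03761.
\bibitem{bni} K. Bringmann, C. Nazaroglu and J.-W. M. van Ittersum, Asymptotics of partition parts in arithmetic progressions, arXiv:2509.21202.
\bibitem{csw} E. R. Canfield, C. D. Savage and H. S. Wilf, Regularly spaced subsums of integer partitions, \textit{Acta Arith.} \textbf{115} (2004), 205--216; arXiv:math/0308061.
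\bibitem{cl} W. Craig and R. Li, Distribution of alternating sums of parts in partitions, arXiv:2501.17065.
\bibitem{er} P. Erd\H os, On an elementary proof of some asymptotic formulas in the theory of partitions, \textit{Ann. of Math.} (2) \textbf{43} (1942), 437--450.
\bibitem{ek} K. Eriksson, A note on the exact expected length of the $k$th part of a random partition, \textit{Integers} \textbf{10} (2010), 309--311.
\bibitem{gkw} P. J. Grabner, A. Knopfmacher and S. Wagner, A general asymptotic scheme for the analysis of partition statistics, \textit{Combin. Probab. Comput.} \textbf{23} (2014), 1057--1086.
\bibitem{hr} G. H. Hardy and S. Ramanujan, Asymptotic formulae in combinatory analysis, \textit{Proc. London Math. Soc.} (2) \textbf{17} (1918), 75--115.
\bibitem{kl} I. Kessler and M. Livingston, The expected number of parts in a partition of $n$, \textit{Monatsh. Math.} \textbf{81} (1976), 203--212.
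\bibitem{na} M. B. Nathanson, On Erd\H os's elementary method in the asymptotic theory of partitions, arXiv:math/0002171.
\bibitem{za} D. Zagier, The Mellin transform and related analytic techniques, appendix to E. Zeidler, \textit{Quantum Field Theory I}, Springer, 2006.
\end{thebibliography}

\end{document}
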